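\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Bounds for Edge-weighted\\ Online Stochastic Matching Under Jaillet-Lu LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yan \cite{Yan26} showed that the best competitive ratio for edge-weighted online stochastic matching, measured against the LP of Jaillet and Lu \cite{JL14}, lies between $0.662$ and $0.663$. Yan's algorithm depends on the probability, under its own execution, that two given offline vertices are both matched. These probabilities are controlled through an auxiliary algorithm and a chain of differential inequalities, and are estimated by simulation.

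We give a short, self-contained proof of both bounds. In our algorithm, the proposals to an offline vertex come from independent streams, and an explicit coin gives each stream a prescribed survival function. The probability of matching each edge then follows from one linear differential equation and one product. The ratio is $0.66217$ as before, and no simulation is needed. For the upper bound of $0.66275$, we keep Yan's hard instance and replace the search for its optimal algorithm by a potential function.
\end{abstract}

\section{Introduction}

In online bipartite matching \cite{KVV90}, one side of a graph is given in advance, and each vertex of the other side must be matched or discarded when it arrives. Feldman, Mehta, Mirrokni and Muthukrishnan \cite{FMMM09} proposed the stochastic version, in which the online vertices are drawn from a known distribution. With edge weights and general arrival rates, the ratio $1-1/e$ of their Suggested Matching algorithm stood until Yan \cite{Yan24} obtained $0.645$. Qiu, Feng, Zhou and Wu \cite{QFZW23} raised it to $0.650$. Both papers round a solution of the Jaillet-Lu LP \cite{JL14}.

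Yan \cite{Yan26} then determined the power of this LP to within $0.001$. The upper bound comes from an instance $G$ with two offline vertices. The lower bound comes from making every instance imitate a good algorithm for $G$. To do so, an online vertex with neighbors $u$ and $v$ scales its matching probabilities by the inverse of the probability that $u$ or $v$ is still unmatched. This probability depends on the whole graph and on the algorithm itself, and most of the proof goes into showing that the scaled probabilities do not exceed $1$. Can the imitation be achieved without knowing the joint distribution of the offline vertices?

\subsection{Our Results}

We show that it can, and obtain a simpler proof of the main theorem of \cite{Yan26}. As in that paper, the theorem is stated for Poisson arrivals.

\begin{theorem}\label{thm:main}
The optimal competitive ratio for edge-weighted online stochastic matching against the Jaillet-Lu LP is between $0.662$ and $0.663$. More precisely:
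\begin{enumerate}
\item[(a)] There are instances, with arbitrarily large total arrival rate, on which every online algorithm obtains less than $0.66275$ times the LP optimum in expectation.
\item[(b)] There is a polynomial-time online algorithm that, given any instance and any feasible LP solution $x$, matches each edge $(i,j)$ with probability at least $0.66217\,x_{ij}$.
\end{enumerate}
\end{theorem}

The constants are those of \cite{Yan26}, and the gap between them remains open. The proof uses only elementary facts about Poisson processes and differential equations.

\paragraph{Hardness.}
We use the instance $G$ of \cite{Yan26}. There, a coupling argument shows that the optimal algorithm has two time thresholds, and its value is then computed and maximized numerically over both. We instead bound all algorithms at once by the standard Bellman potential. A change of variable reduces its evaluation to locating the unique root of an explicit function of one variable.

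\paragraph{Algorithm.}
Each online vertex samples a first and a second choice. It may turn to its second choice $u$ only if an earlier vertex has already proposed to its first choice $v$ \emph{as a first choice}. Whether $v$ has been matched in some other way is ignored. The proposals that reach $u$ from different $v$ are then independent.

In $G$, the vertex $u$ has only one such stream of proposals. Let $\varphi(t)$ be the probability that it is empty up to time $t$. In general $u$ has many streams, with shares $\mu$ that sum to $1$. Our main step is to thin a stream of share $\mu$ so that it is empty with probability exactly $\varphi(t)^\mu$. The product over all streams is then $\varphi(t)$, as in $G$. The thinning probability has a closed form, and it is at most $1$ simply because $\varphi^\mu\ge\varphi$. This observation takes the place of the auxiliary algorithm, the comparison lemmas and the Monte Carlo estimates of \cite{Yan26}.

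Several ingredients come from earlier work. Sampling two correlated choices goes back to Manshadi, Oveis Gharan and Saberi \cite{MOS12}, and the half-turn rule we use to Jaillet and Lu \cite{JL14}. The independent streams appear in the analyses of \cite{JL14} and of Huang and Shu \cite{HS21}, where they give a lower bound on the probability that an offline vertex is matched. We build them into the algorithm, so that the product formula is exact. The padding, the two classes and the initial waiting period are from \cite{Yan24}. Making the classes equally large at all offline vertices, and imitating $G$, are from \cite{Yan26}. Thinning proposals to meet a target probability is known as attenuation; see, e.g., \cite{BSSX20a}.

\subsection{Other Related Work}

Against the offline optimum, Huang, Shu and Yan \cite{HSY22} proved an upper bound of $0.703$ for the edge-weighted problem. With integral arrival rates, the ratio $0.705$ is achievable \cite{BSSX20b}. For unweighted matching, D\"utting, Feldman and Molina \cite{DFM26} recently showed that the optimal ratio is $1-e^{1-e}\approx0.8206$. The Poisson model is asymptotically equivalent to the model with a fixed number of arrivals \cite{HS21,Yan26}; we neither use nor reprove this separate result.

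\section{Preliminaries}\label{sec:prelim}

Throughout, $z^+=\max\{z,0\}$ and
\[
a=1-\ln2,\qquad b=\ln2,\qquad c=1+\ln2 .
\]
Note that $a+b=1$ and $a+2b=c=2-a$.

\paragraph{Edge-weighted Online Stochastic Matching.}
We are given a finite bipartite graph between online types $I$ and offline vertices $J$, with weights $w_{ij}\ge0$ on its edges. Vertices of type $i$ arrive during $[0,1]$ as a Poisson process of known rate $\lambda_i$, independently across types. Each one must at once be matched to an unmatched neighbor or discarded. The objective is the expected weight of the final matching.

\paragraph{Jaillet-Lu LP.}
The LP maximizes $\sum_{i,j} w_{ij}x_{ij}$ over $x\ge0$ supported on the edges, subject to
\begin{equation}\label{eq:lp}
\sum_j x_{ij}\le\lambda_i\quad(i\in I),\qquad
\sum_i x_{ij}\le1\quad(j\in J),\qquad
\sum_i(2x_{ij}-\lambda_i)^+\le a\quad(j\in J).
\end{equation}
We write $\LP$ for its optimal value, which is our benchmark. It is at least the expected offline optimum \cite{HS21}. In statements about running time, arithmetic and elementary functions on real numbers have unit cost.

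\paragraph{Preprocessing.}
The algorithm prepares a feasible solution $x$ in three steps.

\emph{Padding.} For each $j$ with $d_j=1-\sum_i x_{ij}>0$, add a type of rate $2d_j$ with a single edge, to $j$, of weight $0$ and LP value $d_j$. The solution stays feasible, and now $\sum_i x_{ij}=1$ for every $j$. The algorithm generates the new arrivals itself, and an offline vertex matched to one of them is left unused.

\emph{Circles.} Represent type $i$ by a circle of circumference $\lambda_i$, and mark on it disjoint arcs $A_{ij}$ of lengths $x_{ij}$. The \emph{owner} of a point of $A_{ij}$ is $j$, and the owner of an unmarked point is a symbol $\bot$. Let $\Omega_v$ be the set of points, on all circles, owned by $v\in J\cup\{\bot\}$. Then $\Omega_j$ has length $1$ for each $j\in J$. Write $\omega^*$ for the antipode of a point $\omega$. Each arriving vertex picks a uniformly random point on the circle of its type. The pairs (point, time) then form a Poisson process of unit intensity.

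\emph{Classes.} The points of $A_{ij}$ whose antipode is also in $A_{ij}$ have total length $(2x_{ij}-\lambda_i)^+$. By \eqref{eq:lp}, the points of $\Omega_j$ whose antipode is outside $\Omega_j$ therefore have total length at least $b$. Among them choose a set $S_j$ of length exactly $b$, consisting of $O(|I|)$ arcs. The points of $S_j$ are \emph{second-class}. The other points of $\Omega_j$, of total length $a$, are \emph{first-class}.

For $u\in J$ and $v\in J\cup\{\bot\}$ with $v\ne u$, define the \emph{share}
\[
\mu_{vu}=\frac1b\cdot\operatorname{length}\{\omega\in\Omega_v:\ \omega^*\in S_u\}.
\]
No point of $S_u$ has its antipode in $\Omega_u$, so
\begin{equation}\label{eq:shares}
\sum_{v\ne u}\mu_{vu}=1\qquad\text{for every }u\in J.
\end{equation}

\section{Hardness}\label{sec:hardness}

The instance $G$ of \cite{Yan26} has two offline vertices. One type, of rate $2b$, is joined to both by edges of weight $1$. Each offline vertex also has a private type, of rate $a$, joined to it by an edge of weight $k$. We take $k=3.4$.

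\begin{fact}\label{fact:lp}
On $G$ we have $\LP\ge2ak+2b$.
\end{fact}

Indeed, putting $a$ on the two heavy edges and $b$ on the two light edges satisfies \eqref{eq:lp}.

Let $U(r)$ and $W(r)$ be the solution of the Bellman equations
\begin{align}
U'&=a(k-U)^++2b(1-U)^+, & U(0)&=0,\label{eq:U}\\
W'&=2a(k+U-W)^++2b(1+U-W)^+, & W(0)&=0.\label{eq:W}
\end{align}
The solution exists and is unique because the right-hand sides are Lipschitz. The variable $r$ stands for the remaining time.

\begin{lemma}\label{lem:potential}
Every online algorithm has expected objective at most $W(1)$ on $G$.
\end{lemma}

\begin{proof}
Let $\Phi(t)$ be the weight collected by time $t$, plus $W(1-t)$, $U(1-t)$ or $0$ according to whether two, one or no offline vertices are unmatched.

Suppose two are unmatched. Between arrivals, $\Phi$ falls at rate $W'$. Private vertices arrive at total rate $2a$ and raise $\Phi$ by at most $(k+U-W)^+$. Shared vertices arrive at rate $2b$ and raise it by at most $(1+U-W)^+$. By \eqref{eq:W}, the drift of $\Phi$ is nonpositive. With one unmatched vertex the same follows from \eqref{eq:U}, and with none $\Phi$ is constant. So the expected objective is $\E[\Phi(1)]\le\Phi(0)=W(1)$.
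\end{proof}

Equation \eqref{eq:U} is linear on each side of $U=1$. Put $K=(ak+2b)/c$ and define $r_1$ by $K(1-e^{-cr_1})=1$. Then
\begin{equation}\label{eq:Usol}
U(r)=\begin{cases}K(1-e^{-cr}), & r\le r_1,\\[2pt] k-(k-1)e^{-a(r-r_1)}, & r\ge r_1.\end{cases}
\end{equation}
In particular, $U'>0$ and $U<k$. To find $W$, we compute the difference $2U-W$, which is the loss caused by sharing a type. Let
\begin{equation}\label{eq:D}
D(r)=2b\int_0^r e^{-2(r-z)}\,|U(z)-1|\dd z,
\qquad\text{so that}\qquad D'=-2D+2b\,|U-1|.
\end{equation}

\begin{lemma}\label{lem:solve}
The equation $D(r)=U(r)-1$ has at most one root in $[0,1]$. If $r_2$ is a root, then
\[
W(1)=2U(1)-\big(U(r_2)-1\big)\,e^{-2a(1-r_2)}.
\]
\end{lemma}

\begin{proof}
The function $D-(U-1)$ equals $1$ at $r=0$. At any zero we have $U-1=D>0$, and hence $D'=-2aD<0<U'$. So the function has at most one zero, and is positive before it.

Let $\Delta=D$ on $[0,r_2]$, and let $\Delta(r)=D(r_2)e^{-2a(r-r_2)}$ on $[r_2,1]$. We claim that $W=2U-\Delta$. Since $U<k$ and $\Delta\ge0$, this substitution turns \eqref{eq:W} into
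\[
\Delta'=-2a\Delta+4b(1-U)^+-2b(1-U+\Delta)^+ .
\]
On $[0,r_2]$ we have $1-U+\Delta\ge0$, so the right-hand side is $-2\Delta+2b|U-1|$. On $[r_2,1]$, the function $U$ increases and $\Delta$ decreases, so both positive parts vanish and the right-hand side is $-2a\Delta$. In both ranges it equals $\Delta'$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Evaluating \eqref{eq:Usol} and \eqref{eq:D} (see Appendix~\ref{app:hard}) shows that $D-(U-1)$ is positive at $r_*=r_1+0.17112$ and negative at $r_1+0.172<1$. So the root $r_2$ exists and exceeds $r_*$. The term subtracted in Lemma~\ref{lem:solve} increases with $r_2$, so
\[
W(1)\le2U(1)-\big(U(r_*)-1\big)e^{-2a(1-r_*)}<2.30166<0.66275\,(2ak+2b).
\]
Fact~\ref{fact:lp} and Lemma~\ref{lem:potential} give the bound for $G$. For larger instances, take disjoint copies of $G$. Lemma~\ref{lem:potential} applies to each copy, since arrivals in the other copies serve only as independent randomness.
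\end{proof}

\section{Algorithm}\label{sec:algorithm}

Apply the preprocessing of Section~\ref{sec:prelim}, and let $t_0=0.14753$. For $j\in J$, call an arrival in $\Omega_j$ \emph{active} if its point is first-class or its time is after $t_0$. Let $T_j$ be the time of the first active arrival in $\Omega_j$, or $\infty$ if there is none. Active arrivals have rate $a$ before $t_0$ and rate $1$ afterwards, so
\[
\Pr[T_j>t]=s(t):=\begin{cases}e^{-at}, & 0\le t\le t_0,\\ e^{-at_0-(t-t_0)}, & t_0\le t\le1.\end{cases}
\]
The algorithm also draws an independent time $T_\bot$ with this distribution at the start.

Define $\varphi$ by
\begin{equation}\label{eq:phi}
\varphi=1\ \text{ on }[0,t_0],\qquad \varphi'=-b(\varphi-s)\ \text{ on }[t_0,1].
\end{equation}
Explicitly, with $\beta=s(t_0)\,b/a$ and $\tau\ge0$,
\[
\varphi(t_0+\tau)=e^{-b\tau}+\beta\,(e^{-b\tau}-e^{-\tau}).
\]
This formula shows that $\varphi>s$ on $[t_0,1]$, and then \eqref{eq:phi} shows that $\varphi\le1$. Hence $s<\varphi\le\varphi^\mu$ on $[t_0,1]$ for every $\mu\in[0,1]$, and
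\begin{equation}\label{eq:p}
p_\mu(t)=\frac{1-s(t)/\varphi(t)}{1-s(t)/\varphi(t)^\mu}
\end{equation}
is a probability.

\begin{algorithm}[ht]
\caption{On an arrival at time $t$ whose point $\omega$ has owner $v$}\label{alg:main}
\begin{algorithmic}[1]
\State If $v\in J$ and $t=T_v$, make a \emph{direct} proposal to $v$.
\State If $t>\max\{T_v,t_0\}$ and $\omega^*\in S_u$ for some $u\in J$, make a \emph{forwarded} proposal to $u$ with probability $p_{\mu_{vu}}(t)$.
\State Match the arrival if it made a proposal and the recipient has received none before. Otherwise discard it.
\end{algorithmic}
\end{algorithm}

Each arrival makes at most one proposal, and it goes to a neighbor because $\omega$ and $\omega^*$ lie on the same circle. The algorithm is online, since at time $t$ it knows whether $T_v<t$, $T_v=t$ or $T_v>t$. It runs in polynomial time, since the shares are lengths of intersections of arcs and \eqref{eq:p} is explicit.

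For the analysis, fix $u\in J$. For $v\in J\cup\{\bot\}$ with $v\ne u$, let $R_v$ be the first time that an arrival in $\Omega_v$ is forwarded to $u$, or $\infty$ if this never happens. Then $u$ is matched at time $\min\{T_u,\min_v R_v\}$. The time $T_u$ depends only on the arrivals in $\Omega_u$. The pair $(T_v,R_v)$ depends only on the arrivals in $\Omega_v$ and their coins, together with $T_\bot$ if $v=\bot$. These sets are disjoint, which gives the following.

\begin{fact}\label{fact:indep}
The time $T_u$ and the pairs $(T_v,R_v)$, $v\ne u$, are mutually independent.
\end{fact}

\begin{lemma}\label{lem:stream}
Let $v\ne u$ and $\mu=\mu_{vu}$. For all $t\in[0,1]$,
\[
\Pr[R_v>t]=\varphi(t)^\mu\qquad\text{and}\qquad \Pr[T_v\le t<R_v]=\varphi(t)^\mu-s(t).
\]
\end{lemma}

\begin{proof}
Let $N(t)=\Pr[R_v>t]$. Since $T_v>t$ implies $R_v>t$, we have $\Pr[T_v\le t<R_v]=N(t)-s(t)$. So it suffices to show that $N=\varphi^\mu$.

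Nothing is forwarded up to time $t_0$, so $N=1$ on $[0,t_0]$. After $t_0$, arrivals in $\Omega_v$ are forwarded to $u$ at rate $b\mu\,p_\mu(t)$ if $T_v$ has passed, and at rate $0$ otherwise. Therefore
\[
N'=-b\mu\,p_\mu\,(N-s).
\]
By \eqref{eq:phi} and \eqref{eq:p},
\[
(\varphi^\mu)'=-b\mu\,\varphi^\mu\,(1-s/\varphi)=-b\mu\,p_\mu\,(\varphi^\mu-s).
\]
Thus $N$ and $\varphi^\mu$ solve the same linear equation, and both equal $1$ at $t_0$.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose the first-class and second-class parts of $A_{iu}$ have lengths $\ell_1$ and $\ell_2$. Then the edge $(i,u)$ is matched with probability $\Gamma_1\ell_1+\Gamma_2\ell_2$, where
\[
\Gamma_1=\int_0^1 s\varphi\dd t,\qquad \Gamma_2=\int_{t_0}^1 s\,(2\varphi-s)\dd t .
\]
\end{lemma}

\begin{proof}
The edge is matched at most once, so we compute the expected number of type-$i$ arrivals matched to $u$. The arrivals form a Poisson process of unit intensity. Hence this number is the integral, over the points of circle $i$ and over times $t$, of the probability that an arrival at that point and time is matched to $u$. Here the history before $t$ has its unconditional distribution. There are two cases.

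\emph{Direct proposals.} An active arrival at $\omega\in A_{iu}$ is matched to $u$ exactly when $u$ has received no earlier proposal. By Fact~\ref{fact:indep}, Lemma~\ref{lem:stream} and \eqref{eq:shares}, this has probability
\[
s\prod_{v\ne u}\varphi^{\mu_{vu}}=s\varphi .
\]

\emph{Forwarded proposals.} Let $\omega\in A_{iu}\cap S_u$, let $v$ be the owner of $\omega^*$, and put $\mu=\mu_{vu}$. An arrival at $\omega^*$ at time $t>t_0$ is matched to $u$ exactly when three independent events occur:
\begin{itemize}
\item its coin succeeds;
\item $T_v$ has passed but $R_v$ has not;
\item neither $T_u$ nor any other $R_{v'}$ has passed.
\end{itemize}
By Lemma~\ref{lem:stream}, \eqref{eq:shares} and \eqref{eq:p}, the probability is
\[
p_\mu\cdot(\varphi^\mu-s)\cdot s\varphi^{1-\mu}=s\varphi\,(1-s/\varphi)=s(\varphi-s).
\]

A first-class point of $A_{iu}$ thus contributes $s\varphi$ during $[0,1]$. A second-class point contributes $s\varphi+s(\varphi-s)$ during $[t_0,1]$. Integrating proves the lemma.
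\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The integrands in Lemma~\ref{lem:edge} are sums of exponentials. Evaluating the integrals (see Appendix~\ref{app:alg}) gives $\Gamma_1>0.66217$ and $\Gamma_2>0.66217$. Since $\ell_1+\ell_2=x_{iu}$, every edge $(i,u)$ is matched with probability at least $0.66217\,x_{iu}$. If $x$ is optimal, the expected objective is at least $0.66217\cdot\LP$.
\end{proof}

On $G$, with the solution used for Fact~\ref{fact:lp}, every nonzero share is $1$ and $p_1=1$. Algorithm~\ref{alg:main} then coincides with the one-threshold algorithm that \cite{Yan26} imitates. So $\Gamma_1$ and $\Gamma_2$ are the two ratios balanced in that paper, from which we took the value of $t_0$.

\appendix

\section{Appendix}

Each number below is the value of a closed-form expression, rounded to seven decimal places.

\subsection{Missing Details in Theorem~\ref{thm:main}(a)}\label{app:hard}

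Substituting \eqref{eq:Usol} into \eqref{eq:D} gives, for $y\ge0$,
\begin{align*}
D(r_1)&=b(1-K)(1-e^{-2r_1})+\frac{2bK}{a}\,(e^{-cr_1}-e^{-2r_1}),\\
D(r_1+y)&=D(r_1)e^{-2y}+(k-1)\Big(b(1-e^{-2y})-\frac{2b}{c}\,(e^{-ay}-e^{-2y})\Big).
\end{align*}
For $k=3.4$ we have $K\approx1.4349573$, $r_1\approx0.7049845$ and $D(r_1)\approx0.1543747$. The two values that locate the root are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
$r$ & $D(r)$ & $U(r)-1$\\
\midrule
$r_*=r_1+0.17112$ & $0.1227747$ & $0.1227693$\\
$r_1+0.172$ & $0.1227088$ & $0.1233842$\\
\bottomrule
\end{tabular}
\end{center}
Finally, $U(1)\approx1.2077194$ and $(U(r_*)-1)e^{-2a(1-r_*)}\approx0.1137806$, so $W(1)<2.301659$. On the other side, $2ak+2b\approx3.4728935$, so $0.66275\,(2ak+2b)>2.301660$.

\subsection{Missing Details in Theorem~\ref{thm:main}(b)}\label{app:alg}

Let $L=1-t_0$ and $\sigma=s(t_0)\approx0.9557394$, so that $\beta\approx2.1589115$. Then
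\begin{align*}
\int_0^{t_0}s\varphi\dd t&=\frac{1-\sigma}{a}\approx0.1442405,\\
\int_{t_0}^1s\varphi\dd t&=\sigma\Big((1+\beta)\,\frac{1-e^{-cL}}{c}-\beta\,\frac{1-e^{-2L}}{2}\Big)\approx0.5179340,\\
\int_{t_0}^1s^2\dd t&=\sigma^2\,\frac{1-e^{-2L}}{2}\approx0.3736950.
\end{align*}
Adding the first two lines gives $\Gamma_1\approx0.6621745$. Twice the second line minus the third gives $\Gamma_2\approx0.6621730$.

\end{document}
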